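\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{On multiple zeros of a polynomial in a finite grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Generalized Alon--F\"uredi Theorem of Bishnoi, Clark, Potukuchi and Schmitt is a sharp lower bound on the number of points of a finite grid at which a polynomial does not vanish. We extend it to vanishing of any order $k$. First we weight each point by the amount by which its multiplicity falls short of $k$. The resulting bound is always sharp, and contains both their theorem and the multiplicity Schwartz--Zippel Lemma. Then we count the points of multiplicity less than $k$ without weights. Over any field, and for degrees above a polynomial threshold, we prove a bound of Alon--F\"uredi type in which the degree is corrected by an invariant of the grid. It gives the exact minimum on $\{0,1\}^n$ over every field, on $\{0,\dots,a-1\}^n$ in characteristic zero, and on $\F_q^n$, where it is the minimum distance of a multiplicity code. Sharp results of Sauermann--Wigderson, Huang--Wang--Wang and Menezes treat the case of one exceptional point. For the Boolean cube in characteristic zero we also find the optimal threshold.
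\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation}
We write $\N=\{0,1,\dots\}$, $[n]=\{1,\dots,n\}$, $y_+=\max(y,0)$, and $|u|=\sum_i u_i$ for $u\in\N^n$. The letter $R$ stands for a nonzero commutative ring and $F$ for a field. A \textbf{finite grid} is a product $A=\prod_{i=1}^nA_i$ of finite nonempty subsets of $R$, and we always put $a_i=\#A_i$. It satisfies \textbf{Condition (D)} if no difference of two distinct elements of the same $A_i$ is a zero divisor. For $e\in\N$ let
\[ \mm_A(e)=\min\Big\{\prod_{i=1}^n(a_i-u_i) \ \Big|\ u\in\N^n,\ u_i<a_i \text{ for all } i,\ |u|\le e\Big\}. \]
In the notation of \cite{BCPS} this is $\mm(a_1,\dots,a_n;\sum_i a_i-e)$.

The \textbf{multiplicity} $m(f,x)$ of $f\in R[\underline t]=R[t_1,\dots,t_n]$ at $x$ is the least degree of a term of $f(\underline t+x)$, with $m(0,x)=\infty$. For $k\in\Z$ we call $\delta_k(f,x)=(k-m(f,x))_+$ the \textbf{deficiency} of $f$ at $x$, and we put
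\[ \U^k_A(f)=\{x\in A\mid m(f,x)<k\},\qquad W^k_A(f)=\sum_{x\in A}\delta_k(f,x). \]
Thus $W_A^1(f)=\#\U^1_A(f)$ is the number of nonzeros of $f$ in $A$.

\subsection{The Alon--F\"uredi Theorem and Multiplicities}
Alon and F\"uredi \cite[Thm.~5]{AF} proved over a field that $\#\U^1_A(f)\ge\mm_A(\deg f)$ unless $f$ vanishes on all of $A$. Our starting point is the following refinement.

\begin{thm}[{Generalized Alon--F\"uredi Theorem \cite[Thm.~1.2]{BCPS}}]\label{GAF}
Let $A\subset R^n$ satisfy Condition (D), let $1\le b_i\le a_i$, and let $f\ne0$ have $\deg_{t_i}f\le a_i-b_i$ for all $i$. Then $\#\U^1_A(f)$ is at least the minimum of $\prod_i y_i$ over integers $b_i\le y_i\le a_i$ with $\sum_i y_i=\sum_i a_i-\deg f$.
\end{thm}

Over a field this also follows from the footprint bound, which uses only the leading monomial of $f$; see \cite{Geil26}. Since Theorem \ref{GAF} is sharp, one can only improve it by asking for more information, and we ask about multiplicities. It is shown in \cite[\S7]{BCPS} that simply counting the zeros with multiplicity makes the Alon--F\"uredi bound false.

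Earlier work on $\U^k_A(f)$ is of two kinds. The first consists of general bounds. The multiplicity Schwartz--Zippel Lemma of Dvir, Kopparty, Saraf and Sudan \cite{DKSS} bounds $\sum_{x\in A}m(f,x)$, but says nothing about $\U^k_{S^n}(f)$ once $\deg f\ge k\,\#S$. Geil and Thomsen \cite{GT13,GT14} refined it to a recursive bound in terms of the lexicographic leading monomial. Pellikaan and Wu \cite{PW} and Geil and Mart\'inez-Pe\~nas \cite{GMP} gave footprint bounds with multiplicities.

The second kind consists of sharp results when $\U^k_A(f)$ is a single point. After work of Ball and Serra \cite{BS} and Clifton and Huang \cite{CH}, Sauermann and Wigderson \cite{SW} showed that on the real cube $\{0,1\}^n$ the least degree of such an $f$ is $n+2k-3$, for $k\ge2$ and $n\ge 2k-3$. Huang, Wang and Wang \cite{HWW} relaxed the hypothesis to $n\ge k-1$ and treated the origin of $\{0,\dots,a-1\}^n\subset\mathbb R^n$. Menezes \cite{Men} solved the problem on $\{0,1\}^n$ over every field. For $k=1$, the Alon--F\"uredi Theorem passes from one exceptional point to any number of them. Our goal is to do the same for all $k$.

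We begin with a weighted count. For $c\in\N^n$ put
\[ w_k(c)=\sum_{u_1=0}^{a_1-1}\cdots\sum_{u_n=0}^{a_n-1}\Big(k-\sum_{i=1}^n\Big\lfloor\frac{u_i+c_i}{a_i}\Big\rfloor\Big)_+ . \]

\begin{thm}[Weighted Generalized Alon--F\"uredi Theorem]\label{WGAF}
Let $A\subset R^n$ satisfy Condition (D), let $k\ge1$, and let $f\in R[\underline t]$ be nonzero.
\begin{enumerate}[$(a)$]
\item If $t^c$ is the leading monomial of $f$ for the lexicographic order, or for any monomial order when $R$ is a field, then $W^k_A(f)\ge w_k(c)$.
\item The minimum of $W_A^k(f)$ over all nonzero $f$ with $\deg f\le d$ and $\deg_{t_i}f\le d_i$ for all $i$ equals $\min\{w_k(c)\mid |c|\le d,\ c_i\le d_i\text{ for all }i\}$.
\item Let $1\le\alpha\le\min_i a_i$ and $e\in\N$. If $\deg f\le e+\alpha(k-1)$ and $\U^k_A(f)\ne\emptyset$, then $W^k_A(f)\ge\mm_A(e)$.
\end{enumerate}
The bound in $(a)$ is sharp for every $c$, and the bound in $(c)$ is sharp for every $e$ when $\alpha=\min_i a_i$.
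\end{thm}

Theorem \ref{GAF} is contained in the case $k=1$; see \S\ref{sec:implies}. The unweighted count is harder, and its minimum depends on the elements of the grid as well as its shape. Let $S\subset F$ be finite with $\#S\ge2$, and let $\varphi(t)=\prod_{x\in S}(t-x)$. For $x\in S$ there is a unique series $\tau_x\in F[[s]]$ with $\tau_x(0)=x$ and $\varphi(\tau_x(s))=s$. Put
\[ T(S,x)=\{r\ge1\mid \text{the coefficient of $s^r$ in $\tau_x$ is nonzero}\}, \]
a set which contains $1$. The \textbf{defect} $\gamma_k(S)$ is the least $\gamma$ such that, for every $x\in S$, each of $0,1,\dots,k-1$ is a sum of at most $\gamma$ elements of $T(S,x)$, repetitions allowed. Put $\gamma_k(A)=\max_i\gamma_k(A_i)$. For $S=\{0,1\}$ the coefficients of $\tau_x$ are signed Catalan numbers, and the least number of summands is the ``Catalan length'' of \cite{Men}. Here is our main result.

\begin{thm}[Multiplicity Alon--F\"uredi Theorem]\label{MAF}
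Let $A\subset F^n$ be a finite grid with $2\le\alpha\le a_i\le a$ for all $i$. Let $k\ge1$ and $d\ge(ak)^4$. If $\deg f\le d$ and $\U^k_A(f)\neq\emptyset$, then
\[ \#\U^k_A(f)\ \ge\ \mm_A\big(d-\alpha(k-1)+\gamma_k(A)\big). \]
Suppose that $A=S^n$ and $\alpha=a=\#S$. Then the bound is attained in each of the following cases:
\begin{enumerate}[$(a)$]
\item $a-1$ divides $d-a(k-1)+\gamma_k(S)$, which is automatic if $a=2$;
\item $\gamma_k(S)=1$;
\item $S=\F_q$;
\item $F$ has characteristic zero and $S=\{0,1,\dots,a-1\}$.
\end{enumerate}
\end{thm}

By $(a)$, the defect cannot be replaced by a smaller number for any $S$. Proposition \ref{defect} computes it in cases $(c)$ and $(d)$. It also shows that the defect is at most $a-1$ in characteristic zero and at most $2$ for real grids, however large $k$ is. We do not claim that the threshold $(ak)^4$ is optimal, but in the setting of \cite{SW} we can find the optimal one.

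\begin{thm}\label{CUBE}
Let $F$ have characteristic zero, let $A=\{0,1\}^n$ and $k\ge2$, and suppose that $\deg f\le d$ and $\U^k_A(f)\ne\emptyset$.
\begin{enumerate}[$(a)$]
\item If $d\ge3k-4$, then $\#\U_A^k(f)+\#\U_A^{k-1}(f)\ge2^{n-d+2k-2}$.
\item If $d\ge3k-5$, then $\#\U^k_A(f)\ge2^{n-d+2k-3}$. This is attained whenever $d\le n+2k-3$. For every $k\geq3$ the inequality can fail at $d=3k-6$.
\end{enumerate}
\end{thm}

Taking $d=n+2k-4$ in $(b)$ recovers the Sauermann--Wigderson bound for $n\ge k-1$.

After preliminaries in \S\ref{sec:prelim}, we prove the three theorems in \S\ref{sec:weighted}, \S\ref{sec:main} and \S\ref{sec:cube}. In \S\ref{sec:appl} we apply them to multiplicity codes and to multiple coverings by hyperplanes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Balls in Bins}
For $B\subset[n]$ put $A_B=\prod_{i\in B}A_i$ and $\sigma(B)=\sum_{i\in B}(a_i-1)$. We allow grids with no factors; such a grid is one point.

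\begin{lemma}\label{bins}
Let $e\in\N$, and suppose that $2\le a_i\le a$ for all $i$.
\begin{enumerate}[$(a)$]
\item We have $\mm_A(e+1)\le\mm_A(e)\le2\mm_A(e+1)$.
\item If $A'=A_{[n]\setminus B}$ and $e\ge\sigma(B)$, then $\mm_{A'}(e-\sigma(B))\ge\mm_A(e)$.
\item Let $0\le u_i<a_i$ and $|u|\le e$. If $0<u_i<a_i-1$ for at least $2p$ indices $i$, then $\prod_i(a_i-u_i)\ge2^{p/a^2}\mm_A(e)$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(a)$ Lowering a positive $u_i$ by one at most doubles $a_i-u_i$. \\
$(b)$ Extend a minimizer for $A'$ by $u_i=a_i-1$ for $i\in B$. \\
$(c)$ Form $p$ disjoint pairs of such indices. If a pair contributes the factors $y\le y'$, we may replace them by $y-1$ and $y'+1$ without changing $|u|$. This multiplies the product by at most $1-a^{-2}\le2^{-1/a^2}$.
\end{proof}

\subsection{Grid Expansions and Slices}
Put $\varphi_i=\prod_{x\in A_i}(t_i-x)$. Fix $B\subset[n]$, let $t'$ denote the variables outside $B$, and put $A'=A_{[n]\setminus B}$. Repeated division by the $\varphi_i$ gives a unique \textbf{$B$-expansion}
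\[ f=\sum_{u,J\in\N^B,\ u_i<a_i}f_{u,J}(t')\,t^u\varphi^J,\qquad \varphi^J=\prod_{i\in B}\varphi_i^{J_i}, \]
and
\begin{equation}\label{degree}
\deg f_{u,J}\le\deg f-|u|-\sum_{i\in B}a_iJ_i .
\end{equation}
The leading monomial of $t^u\varphi^J$ is $t^{u+a*J}$ in every monomial order, where $a*J=(a_iJ_i)_i$. When $B=[n]$ the $f_{u,J}$ are constants, and we put $f_J=\sum_uf_{u,J}t^u$. The next lemma is a form of the Nullstellensatz with multiplicities of \cite{BS}.

\begin{lemma}\label{order}
Let $0\ne f\in F[\underline t]$ and let $J\in\N^n$ have $|J|$ minimal subject to $f_J\neq0$. Then $\U^k_A(f)\ne\emptyset$ if and only if $|J|<k$. In that case $\U^k_A(f)\supset\U^1_A(f_J)$, and so $\#\U^k_A(f)\ge\mm_A(\deg f)$.
\end{lemma}
\begin{proof}
At $x\in A$, the Taylor expansion of $f$ has no terms of degree below $|J|$. Its part of degree $|J|$ is $\sum_{|I|=|J|}f_I(x)\prod_i(\varphi_i'(x_i)(t_i-x_i))^{I_i}$, which is nonzero when $f_J(x)\ne0$. Now apply Theorem \ref{GAF} to $f_J$.
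\end{proof}

The following device comes from the proof of the multiplicity Schwartz--Zippel Lemma in \cite{DKSS}.

\begin{lemma}[Slice Lemma]\label{slice}
Let $x'\in A'$, and let $f_{u,J}\ne0$ be a coefficient of the $B$-expansion of $f\in R[\underline t]$. Put $\mu=m(f_{u,J},x')$. There is $g\in R[t_i\mid i\in B]$ such that:
\begin{enumerate}[$(a)$]
\item $g_{u,J}\ne0$;
\item $m(f,(y,x'))\le\mu+m(g,y)$ for all $y\in A_B$;
\item if $g_{u',J'}\ne0$, then $m(f_{u',J'},x')\le\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=\sum_Ig^{(I)}\cdot(t'-x')^I$ with $g^{(I)}\in R[t_i\mid i\in B]$. Then $m(f,(y,x'))=\min_I(|I|+m(g^{(I)},y))$, and $g^{(I)}_{u',J'}$ is the coefficient of $(t'-x')^I$ in $f_{u',J'}$. Take $g=g^{(I)}$ for some $I$ with $|I|=\mu$ and $g^{(I)}_{u,J}\ne0$.
\end{proof}

We call $A_B\times\{x'\}$ the \textbf{fibre} over $x'$.

\begin{cor}\label{proj}
Over a field, the fibre over each point of $\U^{k-|J|}_{A'}(f_{u,J})$ meets $\U^k_A(f)$.
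\end{cor}
\begin{proof}
In Lemma \ref{slice} we have $|J|<k-\mu$. By Lemma \ref{order}, $m(g,y)<k-\mu$ for some $y\in A_B$, and then $m(f,(y,x'))<k$.
\end{proof}

\subsection{Local Inverses}\label{sec:inverse}
Work over a field. For $x\in A_i$ let $\tau_{i,x}$ be the series attached to $A_i$ and $x$ in the introduction. These series are distinct roots of $\varphi_i(t)-s$, so
\begin{equation}\label{split}
\varphi_i(t)-s=\prod_{x\in A_i}(t-\tau_{i,x}(s)),
\end{equation}
and their differences are units of $F[[s]]$. For $x\in A$ put $\tau_x(\underline s)=(\tau_{i,x_i}(s_i))_i$. The substitution $\underline t=\tau_x(\underline s)$ is an invertible formal change of coordinates at $x$ which sends $\varphi_i$ to $s_i$. In particular $m(f,x)$ is the order of the power series $f(\tau_x(\underline s))$.

\subsection{The Weighted Theorem Implies the Earlier Bounds}\label{sec:implies}
We have $w_1(c)=\prod_i(a_i-c_i)_+$. So for $k=1$, Theorem \ref{WGAF}$(b)$ gives Theorem \ref{GAF}, and $(a)$ gives the footprint bound. We shall often use the identity
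\begin{equation}\label{hermite}
\sum_{u=0}^{a-1}\Big\lfloor\frac{u+c}{a}\Big\rfloor=c .
\end{equation}
For large $k$ it turns $(a)$ into $\sum_{x\in A}m(f,x)\le\#A\sum_ic_i/a_i$. For the lexicographic order this is the multiplicity form of Schwartz's theorem, \cite[Thm.~5]{GT13} and \cite[\S7]{BCPS}.

Finally, write $\mu(u)=\sum_i\lfloor(u_i+c_i)/a_i\rfloor$. Applied to the multiples of $t^c$, the footprint bound of \cite{PW,GMP} gives
\[ \#\U^k_A(f)\ge\sum_{u:\,\mu(u)<k}\binom{n+k-1-\mu(u)}{n}\Big/\binom{n+k-1}{n}. \]
Each summand is at most $(k-\mu(u))/k$, so this too follows from $(a)$ and the inequality $k\,\#\U_A^k(f)\ge W^k_A(f)$.

\section{Proof of the Weighted Generalized Alon--F\"uredi Theorem}\label{sec:weighted}

\subsection{The Lexicographic Order}
We prove $(a)$ for all $k\in\Z$ by induction on $n$, with $t_n$ the largest variable. For $n=0$ both sides equal $k_+$. Let $n\ge1$, $B=\{n\}$, and let $h$ be the coefficient of $t_n^{c_n}$ in $f$. This is also the top coefficient of the $B$-expansion. Fix $x'\in A'$ and put $\mu=m(h,x')$. Lemma \ref{slice} gives a polynomial $g$ of degree $c_n$ in $t_n$. Under Condition (D) we have $\sum_{y\in A_n}m(g,y)\le\deg g$ \cite[\S7]{BCPS}. Hence
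\[ \sum_{y\in A_n}\delta_k(f,(x',y))\ge\big(a_n(k-\mu)-c_n\big)_+=\sum_{u=0}^{a_n-1}\Big(k-\Big\lfloor\frac{u+c_n}{a_n}\Big\rfloor-\mu\Big)_+ . \]
The equality follows from \eqref{hermite}, because the floors take at most two consecutive values. Summing over $x'$ and using the induction hypothesis,
\[ W^k_A(f)\ge\sum_{u=0}^{a_n-1}W_{A'}^{k-\lfloor(u+c_n)/a_n\rfloor}(h)\ge\sum_{u=0}^{a_n-1}w_{k-\lfloor(u+c_n)/a_n\rfloor}(c_1,\dots,c_{n-1})=w_k(c). \]

\subsection{Arbitrary Monomial Orders}
Let $R=F$ and let $\preceq$ be a monomial order. Put $K=F(\lambda_1,\dots,\lambda_n)$ with the $\lambda_i$ indeterminates, and
\[ Q=K[\underline t,z]/\langle z^k,\ \varphi_1-\lambda_1z,\ \dots,\ \varphi_n-\lambda_nz\rangle . \]
By \eqref{split}, the substitutions $t_i=\tau_{i,x_i}(\lambda_iz)$ identify $Q$ with $\prod_{x\in A}K[z]/\langle z^k\rangle$. The $x$-component of $f$ is divisible by $z^{m(f,x)}$, so $\dim_KfQ\le W^k_A(f)$.

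The algebra $Q$ has the basis $t^uz^j$ with $u_i<a_i$ and $j<k$. Write $u+c=v(u)+a*J(u)$ with $0\le v(u)_i<a_i$, and note that $v$ is a bijection. In the matrix of multiplication by $f$, keep the rows $(u,j)$ with $j+|J(u)|<k$ and the corresponding columns $(v(u),j+|J(u)|)$. This submatrix is square of size $w_k(c)$.

A term $t^v\varphi^J$ of the expansion of $t^uf$ contributes a constant times $\lambda^J$ to the entry in row $(u,j)$ and column $(v,j+|J|)$, and it satisfies $v+a*J\preceq u+c$. A term of the determinant selects one such pair $(v,J)$ in each row, and the selected $v$ add up to $\sum v(u)$, the sum being over the rows. If the selected $J$ add up to $\sum J(u)$, then all the inequalities $v+a*J\preceq u+c$ must be equalities. So the coefficient of $\lambda^{\sum J(u)}$ in the determinant is a power of the leading coefficient of $f$. Therefore $\dim_KfQ\ge w_k(c)$, which completes the proof of $(a)$.

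\subsection{The Total Degree Bound}
We prove $(c)$. Deleting the terms with $|J|\ge k$ from the $[n]$-expansion of $f$ changes no deficiency and does not raise the degree. The result is nonzero, and its lexicographic leading monomial $t^c$ satisfies
\begin{equation}\label{cond}
\sum_i\lfloor c_i/a_i\rfloor<k,\qquad |c|\le e+\alpha(k-1).
\end{equation}
By $(a)$, it suffices to show that \eqref{cond} implies $w_k(c)\ge\mm_A(e)$. We use two moves, which preserve \eqref{cond} and do not increase $w_k(c)$.

\emph{First move.} If some $c_j\ge a_j$, lower $c_j$ by $a_j$ and $k$ by $1$. The value $w_k(c)$ does not change.

\emph{Second move.} Suppose that $k\ge2$, that $c_l<a_l$ for all $l$, and that $c_i,c_j>0$, where $i\neq j$ and $a_i\ge a_j$. Transfer $\min(c_i,a_j-c_j)$ from $c_i$ to $c_j$. Let $X$ and $X'$ be the values of $\lfloor(u_i+c_i)/a_i\rfloor+\lfloor(u_j+c_j)/a_j\rfloor$ before and after the transfer, for uniformly random $(u_i,u_j)$. By \eqref{hermite}, $\E X\le\E X'$. After the transfer $c_i=0$ or $c_j=a_j$, so $X'$ takes at most two consecutive values. Thus for every integer $y$,
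\[ \E(y-X)_+\ge(y-\E X)_+\ge(y-\E X')_+=\E(y-X')_+ , \]
and so $w_k(c)$ does not increase.

Each second move either lowers the number of nonzero $c_i$ or makes a first move available, so the process stops. If it stops with $k=1$, then $w_k(c)=\prod_i(a_i-c_i)\ge\mm_A(e)$. Otherwise $k\ge2$, all $c_i<a_i$, and at most one $c_i$ is nonzero. Then every summand of $w_k(c)$ is positive, and $w_k(c)\ge\#A\ge\mm_A(e)$.

\subsection{Sharpness of the Weighted Bounds}
Write $A_i=\{x_{i,0},\dots,x_{i,a_i-1}\}$. The polynomial
\[ \prod_{i=1}^n\prod_{u=0}^{a_i-1}(t_i-x_{i,u})^{\lfloor(u+c_i)/a_i\rfloor} \]
has leading monomial $t^c$, degree $|c|$, and degree $c_i$ in $t_i$. Its multiplicity at $(x_{i,u_i})_i$ is $\sum_i\lfloor(u_i+c_i)/a_i\rfloor$. So it attains the bound in $(a)$, and $(b)$ follows. For $(c)$, suppose $a_1=\alpha$. Take a product $g$ of the above form with $\deg g\le e$ and exactly $\mm_A(e)$ nonzeros in $A$. Then $W^k_A(\varphi_1^{k-1}g)=\mm_A(e)$. \qed

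\section{Proof of the Multiplicity Alon--F\"uredi Theorem}\label{sec:main}
For $k=1$ we have $\gamma_1=0$, and the theorem is the Alon--F\"uredi Theorem with its sharpness. So in this section $k\ge2$. We write $\gamma=\gamma_k(A)$.

The plan is to project $\U^k_A(f)$ along one block of coordinates after another. Theorem \ref{WGAF}$(c)$ will show that if the set is too small, then many fibres contain two or more of its points. The set therefore shrinks under each projection, and we will see that it shrinks too quickly to survive.

\subsection{One Exceptional Point}
The end of the next proof, where a monomial of largest degree is extended using new variables, parallels the pivot argument given for the Boolean cube in \cite[\S5]{Men}.

\begin{lemma}\label{onepoint}
Let $\#B\ge k^2$ and $1\le\ell\le k$. Suppose that $g\in F[t_i\mid i\in B]$ and $\U^\ell_{A_B}(g)=\{y\}$. Then $g_{u,J}\ne0$ for some $(u,J)$ with $|J|=\ell-1$ and $|u|\ge\sigma(B)-\gamma$.
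\end{lemma}
\begin{proof}
Step 1: Let $\Lambda=F[s_i\mid i\in B]/\langle s_i\mid i\in B\rangle^\ell$ and $G=\sum g_{u,J}t^us^J\in\Lambda[t_i\mid i\in B]$. By \S\ref{sec:inverse}, $G$ vanishes at $\tau_x(\underline s)$ for all $x\in A_B\setminus\{y\}$, and does not vanish at $\tau_y(\underline s)$. As $\deg_{t_i}G<a_i$, Lagrange interpolation over $\Lambda$ gives
\[ G=C\prod_{i\in B}\ \prod_{x\in A_i\setminus\{y_i\}}(t_i-\tau_{i,x}(s_i)),\qquad 0\ne C\in\Lambda . \]
Put $\eta_i=\tau_{i,y_i}(s_i)-y_i$. By \eqref{split} and $a_i\ge2$, the sum $\sum_{x\in A_i}\tau_{i,x}$ lies in $F$. So the $i$th inner product has the form $t_i^{a_i-1}+(\eta_i+\beta_i)t_i^{a_i-2}+\cdots$ with $\beta_i\in F$. For $E\subset B$, the coefficient of $\prod_{i\in E}t_i^{a_i-2}\prod_{i\in B\setminus E}t_i^{a_i-1}$ in $G$ is therefore $C\prod_{i\in E}(\eta_i+\beta_i)$. Now $C\prod_{i\in E}\eta_i$ is an $F$-linear combination of the coefficients belonging to subsets of $E$. Hence it suffices to find $E$ with $\#E\le\gamma$ such that $C\prod_{i\in E}\eta_i$ has a nonzero term of degree $\ell-1$.

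Step 2: Put $T_i=T(A_i,y_i)\cap[k-1]$. Call $r\in[k-1]$ \emph{common} if it lies in $T_i$ for at least $k$ indices $i\in B$. At most $(k-1)^2$ of the sets $T_i$ contain a number which is not common, so some $T_{i_0}$ consists of common numbers. Represent $C$ by a polynomial of degree less than $\ell$, and let $s^I$ be one of its monomials of largest degree. By the definition of $\gamma$ we may write
\[ \ell-1-|I|=r_1+\dots+r_p,\qquad p\le\gamma,\quad r_1,\dots,r_p\in T_{i_0}. \]
Since $|I|+p<k$, we can choose distinct $i_1,\dots,i_p\in B$ with $I_{i_j}=0$ and $r_j\in T_{i_j}$ for all $j$. Consider the coefficient of $s^I\prod_js_{i_j}^{r_j}$ in $C\prod_j\eta_{i_j}$. A monomial of $C$ which contributes to it is divisible by $s^I$, and so equals $s^I$. The coefficient is thus a product of nonzero elements of $F$, and $E=\{i_1,\dots,i_p\}$ works.
\end{proof}

\subsection{Removing a Block of Coordinates}

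\begin{lemma}[Block Lemma]\label{block}
Let $\#B=k^2$ and $1\le\kappa\le k$. Suppose that in the $B$-expansion of $f$ we have $\U_{A'}^{\kappa-|J|}(f_{u,J})\ne\emptyset$ for some $(u,J)$ with $|u|=\sigma(B)$. Then there are $h\in F[t']$ and $\kappa'\in[\kappa]$ such that
\[ \U^{\kappa'}_{A'}(h)\ne\emptyset,\qquad \deg h\le\deg f-\sigma(B)+\gamma-\alpha(\kappa-\kappa'), \]
and such that $\delta_{\kappa'}(h,x')\le N$ whenever the fibre over $x'$ contains exactly $N\in\{0,1\}$ points of $\U^\kappa_A(f)$.
\end{lemma}
\begin{proof}
Among the pairs $(u,J)$ with $|u|\ge\sigma(B)-\gamma$ and $\U_{A'}^{\kappa-|J|}(f_{u,J})\ne\emptyset$, choose one with $|J|$ maximal. Put $h=f_{u,J}$ and $\kappa'=\kappa-|J|$. The degree bound follows from \eqref{degree}, and the case $N=0$ is Corollary \ref{proj}.

Suppose that the fibre over $x'$ meets $\U^\kappa_A(f)$ only in $(y,x')$, and that $\mu=m(h,x')<\kappa'$. Take $g$ from Lemma \ref{slice} and put $\ell=\kappa-\mu$. By part $(b)$ of that lemma, $\U^\ell_{A_B}(g)\subset\{y\}$. Since $g_{u,J}\ne0$ and $|J|<\ell$, Lemma \ref{order} shows that equality holds. Lemma \ref{onepoint} now gives $(u',J')$ with $g_{u',J'}\ne0$, $|J'|=\ell-1$ and $|u'|\ge\sigma(B)-\gamma$. By Lemma \ref{slice}$(c)$,
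\[ m(f_{u',J'},x')\le\mu<\kappa-|J'|. \]
The maximality of $|J|$ gives $|J|\ge\ell-1$. Therefore $\delta_{\kappa'}(h,x')=\ell-|J|\le1$.
\end{proof}

\subsection{Proof of the Bound}
Put
\[ \Delta=\alpha(k-1),\qquad e=d-\Delta+\gamma,\qquad P=\mm_A(e),\qquad L=k\Delta+1. \]
We have $\Delta\le ak$ and $L\le ak^2$. Since $a,k\ge2$,
\begin{equation}\label{threshold}
d\ge(ak)^4\ge ak+2a^4k+a^2k^4\ge\Delta+a(2a^2\Delta+Lk^2).
\end{equation}
Suppose for a contradiction that $\#\U^k_A(f)<P$.

\emph{Step 1: Finding the blocks.} In the $[n]$-expansion of $f$, choose $J^*$ with $f_{J^*}\ne0$ and $|J^*|$ minimal. Let $t^{u^*}$ be the lexicographic leading monomial of $f_{J^*}$. By Lemma \ref{order} and Theorem \ref{WGAF}$(a)$, we have $|J^*|<k$ and
\[ \prod_i(a_i-u_i^*)\le\#\U^1_A(f_{J^*})\le\#\U^k_A(f)<P . \]
Hence $|u^*|>e\ge d-\Delta$, so more than $(d-\Delta)/a$ of the $u_i^*$ are nonzero. Also $|u^*|\le d$, and $P\le2^\Delta\mm_A(d)$ by Lemma \ref{bins}$(a)$. So by Lemma \ref{bins}$(c)$, fewer than $2a^2\Delta$ indices have $0<u_i^*<a_i-1$. By \eqref{threshold} there are disjoint sets $B_1,\dots,B_L$, each of size $k^2$, on which $u_i^*=a_i-1$.

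\emph{Step 2: Projecting.} Put $f_0=f$, $k_0=k$ and $A^{(0)}=A$. For $l\in[L]$, let $f_l$ be the coefficient in the $B_l$-expansion of $f_{l-1}$ indexed by the restrictions of $u^*$ and $J^*$ to $B_l$. Let $A^{(l)}$ be the grid in the coordinates outside $B_1\cup\dots\cup B_l$, and put
\[ k_l=k_{l-1}-\sum_{i\in B_l}J_i^*,\qquad \sigma_l=\sigma(B_1\cup\dots\cup B_l),\qquad U_l=\U^{k_l}_{A^{(l)}}(f_l). \]
By \eqref{degree}, $\deg f_l\le d-\sigma_l-\alpha(k-k_l)$, and by \eqref{threshold}, $\sigma_l\le e$. The remaining factors of $t^{u^*}\varphi^{J^*}$ form a term in the expansion of $f_l$, and the remaining entries of $J^*$ have sum less than $k_l$. So by Lemma \ref{order} \emph{every $U_l$ is nonempty}.

\emph{Step 3: The shortfall grows geometrically.} Put $D_l=P-\#U_l$, so that $D_0>0$. Fix $l\in[L]$. Let $N_1$ and $N_2$ be the numbers of points of $A^{(l)}$ whose fibres contain exactly one and at least two points of $U_{l-1}$, respectively. Then $\#U_{l-1}\ge N_1+2N_2$, and Corollary \ref{proj} gives $\#U_l\le N_1+N_2$. Hence
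\begin{equation}\label{gain}
D_l\ge D_{l-1}+N_2 .
\end{equation}
As $U_l\ne\emptyset$, Lemma \ref{block} applies to $f_{l-1}$ with $B=B_l$ and $\kappa=k_{l-1}$. It gives $h$ and $\kappa'$ with
\[ \deg h\le d-\sigma_l+\gamma-\alpha(k-\kappa')=(e-\sigma_l)+\alpha(\kappa'-1). \]
By Theorem \ref{WGAF}$(c)$ and Lemma \ref{bins}$(b)$,
\begin{equation}\label{key}
P\le\mm_{A^{(l)}}(e-\sigma_l)\le W^{\kappa'}_{A^{(l)}}(h)\le N_1+kN_2 .
\end{equation}
Thus $D_{l-1}\le kN_2$, and \eqref{gain} gives $D_l\ge(1+1/k)D_{l-1}$.

\emph{Step 4: The first shortfall is not too small.} Take $l=1$ in Step 3. Since $N_1+N_2\le\#U_0<P$, it follows from \eqref{key} that $h$ has deficiency at least $2$ somewhere. In other words $\U^{\kappa'-1}_{A^{(1)}}(h)\ne\emptyset$. By Lemma \ref{block}, every point of this set is counted by $N_2$. Lemmas \ref{order} and \ref{bins} now give
\[ D_1\ge N_2\ge\mm_{A^{(1)}}(e+\Delta-\sigma_1)\ge\mm_A(e+\Delta)\ge2^{-\Delta}P . \]
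Therefore $D_L\ge(1+1/k)^{k\Delta}\,2^{-\Delta}P\ge P$. This says that $U_L$ is empty, contradicting Step 2. \qed

\subsection{Computing the Defect}
Since $1\in T(S,x)$, we always have $1\le\gamma_k(S)\le k-1$.

\begin{prop}\label{defect}
Let $S\subset F$ have $a\ge2$ elements.
\begin{enumerate}[$(a)$]
\item If $S=\F_q$, then $\gamma_k(S)$ is the largest base $q$ digit sum of any of $0,1,\dots,k-1$.
\item If $F$ has characteristic zero, then $\gamma_k(S)\le a-1$.
\item If $F$ has characteristic zero and $S=\{0,\dots,a-1\}$, then $\gamma_k(S)=2$ if $a$ is odd and $k\ge3$, and $\gamma_k(S)=1$ otherwise.
\item If $S\subset\mathbb R$, then $\gamma_k(S)\le2$.
\end{enumerate}
\end{prop}
\begin{proof}
$(a)$ Here $\varphi=t^q-t$ and $\tau_x=x-s-s^q-s^{q^2}-\cdots$.

$(b)$ Put $\eta=\tau_x-x$. For $c,r\ge1$, Lagrange inversion \cite[\S5.4]{Stanley} gives
\begin{equation}\label{lagrange}
[s^r]\,\eta^c=\frac cr\Res_{t=x}\frac{(t-x)^{c-1}}{\varphi(t)^r}.
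\end{equation}
Suppose that $r\ge1$ is not a sum of at most $a-1$ elements of $T(S,x)$. Then the left side vanishes for $1\le c\le a-1$, so $\Res_x p/\varphi^r=0$ whenever $\deg p\le a-2$. For $0\le j<a(r-1)$, the derivative of $t^j/\varphi^{r-1}$ has residue zero, and it equals $p_j/\varphi^r$ with $p_j$ of degree exactly $j+a-1$. Hence $\Res_xp/\varphi^r=0$ whenever $\deg p\le ar-2$. This fails for $p=\varphi^r/((t-x)(t-x'))$ with $x'\in S\setminus\{x\}$.

$(c)$ Let $b\le b'$ be the numbers $x$ and $a-1-x$ in increasing order. For a suitable sign, $t/\varphi(x+t)$ is a nonzero constant times
\[ \prod_{i=1}^{b}(1-t^2/i^2)^{-1}\prod_{i=b+1}^{b'}(1\pm t/i)^{-1}. \]
By \eqref{lagrange}, $r\in T(S,x)$ if and only if $t^{r-1}$ occurs in the $r$th power of this series. After replacing $t$ by $-t$ if necessary, all factors have nonnegative coefficients. So $T(S,x)$ contains every $r\ge1$ if $b<b'$, and consists of the odd numbers if $b=b'$.

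$(d)$ All critical points of $\varphi$ are real, hence so are all critical values. Thus $\tau_x$ continues analytically to the upper half-plane, where it takes no real value. So one of $\pm\tau_x$ maps the upper half-plane into itself. By Nevanlinna's theorem \cite[Ch.~II]{Don}, it has the form
\[ b_0+b_1s+\int_{\mathbb R}\Big(\frac1{\lambda-s}-\frac{\lambda}{1+\lambda^2}\Big)\,d\nu(\lambda) \]
for a positive measure $\nu$. Since $\tau_x$ is analytic and real on an interval about $0$, the measure vanishes there. Since $\tau_x$ is not affine, $\nu\ne0$. For odd $r\ge3$ the coefficient of $s^r$ is $\int\lambda^{-r-1}d\nu>0$. So $T(S,x)$ contains all odd positive integers.
\end{proof}

\subsection{Sharpness of the Multiplicity Alon--F\"uredi Bound}\label{sec:sharp}
Let $A=S^n$ with $\#S=a$, and let $e\in\N$. In each of the cases $(a)$--$(d)$ of Theorem \ref{MAF}, with $(a)$ read as ``$a-1$ divides $e$'', we construct $f$ such that
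\[ \deg f\le e+a(k-1)-\gamma,\qquad \#\U^k_A(f)=\mm_A(e). \]
No lower bound on $e$ is needed, and we may assume $e\le n(a-1)$. The construction extends the Catalan truncation of \cite[\S3]{Men}, which is the case $S=\{0,1\}$.

Choose nonempty $Y_i\subset S$ with $\sum_i(a-\#Y_i)=e$ and $\prod_i\#Y_i=\mm_A(e)$. For an integer $0\le r\le k-1$ put
\[ H=\prod_{i=1}^n\prod_{x\in S\setminus Y_i}(t_i-\tau_x(s_i))=\sum_JH_J(\underline t)s^J,\qquad f=\varphi_1^{k-1-r}\sum_{|J|\le r}H_J\varphi^J . \]
For $x\in A$, the series $f(\tau_x(\underline s))$ agrees with $s_1^{k-1-r}H(\tau_x(\underline s),\underline s)$ in degrees below $k$. The last factor is a unit if $x\in\prod_iY_i$ and is zero otherwise. Hence $\U^k_A(f)=\prod_iY_i$. The required bound on $\deg f$ holds provided that
\begin{equation}\label{need}
\deg H_J\le e-\gamma+(r-|J|)\qquad\text{whenever }|J|\le r .
\end{equation}

\emph{Cases $(a)$ and $(c)$.} Choose $x_0\in S$ and $r\le k-1$ such that $r$ is not a sum of fewer than $\gamma$ elements of $T=T(S,x_0)$. Put $\eta=\tau_{x_0}-x_0$. In case $(a)$ we have $\mm_A(e)=a^{n-e/(a-1)}$ \cite[Lemma 2.1]{BCPS}, so we may take each $Y_i$ to be $\{x_0\}$ or $S$. By \eqref{split}, the factor of $H$ belonging to $Y_i=\{x_0\}$ is
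\[ \frac{\varphi(t_i)-\varphi(x_0+\eta(s_i))}{t_i-x_0-\eta(s_i)} . \]
In case $(c)$ we have $\tau_x=x+\eta$ for all $x$. So in both cases $H$ is a polynomial of total degree $e$ in the $t_i$ and the $\eta(s_i)$. A term of degree $p$ in the $\eta(s_i)$ contributes to $H_J$ only if $|J|$ is a sum of $p$ elements of $T$. Since $1\in T$, the number $r$ is then a sum of $p+r-|J|$ elements of $T$. Thus $p\ge\gamma-(r-|J|)$, which gives \eqref{need}.

\emph{Case $(b)$.} Take $r=1$. We have $\deg H_0=e$, and $\deg H_J\le e-1$ for $J\ne0$.

\emph{Case $(d)$.} By Proposition \ref{defect}$(c)$ and case $(b)$, we may assume that $a$ is odd, $k\ge3$ and $\gamma=2$. Translate $S$ so that $S=-S$. Choose the $Y_i$ with $Y_i=-Y_i$, which is possible for any prescribed sizes, and take $r=2$. As $\varphi$ is odd, $\tau_{-x}(s)=-\tau_x(-s)$. So $\sum_{x\in S\setminus Y_i}\tau_x(s)$ is an odd series, and the part of $H$ of degree $e-1$ in $\underline t$ has no terms of degree $2$ in $\underline s$. This gives \eqref{need}, and completes the proof of Theorem \ref{MAF}. \qed

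\begin{remark}
\begin{enumerate}[$(a)$]
\item The construction with $r=1$ is available for every $S$. So for any $S\subset\mathbb R$ and $d\ge(ak)^4$, the least positive value of $\#\U^k_{S^n}(f)$ in degree at most $d$ lies between $\mm_A(d-a(k-1)+2)$ and $\mm_A(d-a(k-1)+1)$.
\item Lemma \ref{onepoint} and case $(a)$ show that for $n\ge k^2$, over any field, the least degree of an $f$ with $\#\U^k_{S^n}(f)=1$ is $n(a-1)+a(k-1)-\gamma_k(S)$. Menezes \cite{Men} asks about such one-point problems on larger grids in positive characteristic. The results of \cite{HWW,Men} remain finer on their own grids, since they need only $n\ge k-1$ and prescribe the multiplicity at the exceptional point.
\end{enumerate}
\end{remark}

\section{The Boolean Cube in Characteristic Zero}\label{sec:cube}
In this section $F$ has characteristic zero. After an affine change of variables, $A=\{\pm1\}^n$ and $\varphi(t)=t^2-1$. We now remove one coordinate at a time.

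\subsection{A Two-Point Lemma}
Let $n\ge1$ and $\U^k_A(f)\ne\emptyset$, and write
\[ f=\sum_{u\in\{0,1\}}\sum_{j\ge0}f_{u,j}(t')\,t_n^u\varphi(t_n)^j . \]
Delete every term with $\U_{A'}^{k-j}(f_{u,j})=\emptyset$. This changes no deficiency $\delta_k(f,x)$ and does not raise the degree. Let $j_u$ be the largest $j$ with $f_{u,j}\ne0$, or $-\infty$ if there is none. At least one $j_u$ is finite, and for such $u$ we put $h_u=f_{u,j_u}$ and $k_u=k-j_u$. Then $\U^{k_u}_{A'}(h_u)\ne\emptyset$, and by \eqref{degree},
\begin{equation}\label{drop}
\deg f\le e+2(k-1)\quad\Longrightarrow\quad\deg h_u\le(e-u)+2(k_u-1).
\end{equation}

\begin{lemma}\label{two}
Let $x'\in A'$ with $\delta=\delta_{k_u}(h_u,x')\ge1$. Let $\delta'\ge\delta''$ be the two numbers $\delta_k(f,(x',\pm1))$. Then either $\delta''\ge\delta$, or there is an integer $p$ with $0\le p\le\min(j_0,j_1)$ and
\[ \delta'\ge\delta+j_u-p,\qquad \delta''\ge\delta-j_{1-u}-1+p . \]
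In particular $\delta'\ge\delta$ in both cases.
\end{lemma}
\begin{proof}
Lemma \ref{slice} gives $g=g_0(\varphi)+tg_1(\varphi)$ with $\deg g_u=j_u$, $\deg g_{1-u}\le j_{1-u}$, and
\[ \delta_k(f,(x',\pm1))\ge\delta+j_u-m(g,\pm1). \]
Let $p$ be the smaller of the numbers $m(g,\pm1)$. Then $\varphi^p$ divides both the even and the odd part of $g$. If $g_{1-u}=0$, then both multiplicities equal $p\le j_u$, and $\delta''\ge\delta$. Otherwise $p\le\min(j_0,j_1)$, and $g/\varphi^p$ has at most $j_0+j_1+2-2p$ monomials. In characteristic zero, a nonzero root of a polynomial with $N\ge1$ monomials has multiplicity less than $N$, by a Vandermonde determinant. So the larger multiplicity is at most $j_0+j_1+1-p$.
\end{proof}

\subsection{Proof of Theorem \ref{CUBE}}
For $e,\delta\in\N$ put $\omega_e(\delta)=\max\{\min(\delta,2),\ \delta-e\}$. This is nondecreasing in $\delta$.

\begin{prop}\label{omega}
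Let $e\ge0$ and $k\ge1$. If $\deg f\le e+2(k-1)$ and $\U^k_A(f)\ne\emptyset$, then $\sum_{x\in A}\omega_e(\delta_k(f,x))\ge2^{n-e}$.
\end{prop}
\begin{proof}
The case $e=0$ is Theorem \ref{WGAF}$(c)$, and $n=0$ is clear. We take $e,n\ge1$ and use induction on $n$.

\emph{Case 1: $j_0\ge j_1+e+1$.} Take $u=0$. By \eqref{drop} and induction, it suffices to show that $\omega_e(\delta')+\omega_e(\delta'')\ge2\omega_e(\delta)$ in Lemma \ref{two}. This is clear if $\delta''\ge\delta$. Otherwise $\delta'\ge\delta+e+1$ and $\delta'+\delta''\ge2\delta+e$. The second inequality shows that the left side is at least $2(\delta-e)$. The first gives $\omega_e(\delta')\ge\delta+1$, which is at least $2\min(\delta,2)$ unless $\delta=2$. If $\delta=2$, then either $\delta'\ge e+4$, or $\delta'=e+3$ and $\delta''\ge1$. Either way the left side is at least $4$.

\emph{Case 2: $j_0\le j_1+e$.} Take $u=1$. By \eqref{drop} and induction, it suffices to show that $\omega_e(\delta')+\omega_e(\delta'')\ge\omega_{e-1}(\delta)$. Lemma \ref{two} gives $\delta'\ge\delta$ and $\delta'+\delta''\ge2\delta-e-1$. If $\delta\le e+1$, then $\omega_{e-1}(\delta)=\omega_e(\delta)\le\omega_e(\delta')$. If $\delta\ge e+2$, then $\omega_{e-1}(\delta)=\delta-e+1$, and we are done because $\delta'\ge\delta+1$ or $\delta''\ge1$.
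\end{proof}

If $k\le e+2$, then $\omega_e(\delta)=\min(\delta,2)$ for all $\delta\le k$. Taking $e=d-2k+2$ proves Theorem \ref{CUBE}$(a)$. With the same $e$, the inequality in part $(b)$ is the following statement.

\begin{prop}
Let $e\ge-1$ and $1\le k\le e+3$. If $\deg f\le e+2(k-1)$ and $\U^k_A(f)\ne\emptyset$, then $\#\U^k_A(f)\ge2^{n-e-1}$.
\end{prop}
\begin{proof}
If $e=-1$, then $k=2$ and $f$ is nonzero of degree at most $1$, so $\U^k_A(f)=A$. The case $n=0$ is clear. Let $e\ge0$ and $n\ge1$, and use induction on $n$. Each case below uses \eqref{drop} and Lemma \ref{two}. We write $N$ for the number of points of $\U^k_A(f)$ in the fibre considered in that lemma, so $N\ge1$.

\emph{Case 1: $j_1=-\infty$.} Take $u=0$. Then $N=2$, and we apply the induction hypothesis to $h_0$.

\emph{Case 2: $j_1\ge1$.} Take $u=1$. Since $k_1\le(e-1)+3$, the induction hypothesis applies to $h_1$ with $e-1$ in place of $e$.

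\emph{Case 3: $j_1=0$ and $j_0\ge e+1$.} Take $u=0$. Then $\delta\le k_0\le2$ and $\delta''\ge\delta-1$, so $N\ge\delta=\omega_e(\delta)$. Apply Proposition \ref{omega} to $h_0$.

\emph{Case 4: $j_1=0$ and $j_0\le e$.} Take $u=1$. Then $\delta\le e+3$ and $\delta''\ge\delta-e-1$, so $N=2$ when $\delta\ge e+2$. If $e\ge1$, it follows that $2N\ge\omega_{e-1}(\delta)$, and we apply Proposition \ref{omega} to $h_1$. If $e=0$, it follows that $N\ge2\delta/3$. Here $\deg h_1\le2k-3$, so the multiplicity Schwartz bound of \S\ref{sec:implies} gives
\[ W^k_{A'}(h_1)\ge k2^{n-1}-(2k-3)2^{n-2}=3\cdot2^{n-2}. \]
Thus $\#\U^k_A(f)\ge2^{n-1}$.
\end{proof}

The bound is attained by the construction of \S\ref{sec:sharp}, since the defect is $1$. It remains to show that the threshold cannot be lowered.

\subsection{A Counterexample}
\begin{example}
Let $k\ge3$, $n=k-2$ and $S=\{0,1\}$. Write $\tau_0=\eta=\sum_{r\ge1}\eta_rs^r$, so that $\tau_1=1-\eta$. Every $\eta_r$ is nonzero, so we may define forms $C_j(\underline s)$ of degree $j$ by
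\[ \sum_{r=1}^{k-1}\eta_r\,C_{k-1-r}\,z^r=z\prod_{i=1}^{n}(z-s_i). \]
Put $C=C_0+\dots+C_{k-2}$. Then $C(0)\neq0$, and neither $C$ nor any $C\eta(s_i)$ has a term of degree $k-1$. Expand $C\prod_i(t_i-1+\eta(s_i))$, discard the terms of degree at least $k$ in $\underline s$, and substitute $s_i=\varphi_i$. As in \S\ref{sec:sharp}, the resulting polynomial $f$ has $\U^k_{S^n}(f)=\{0\}$. The terms of degree $k-1$ in $\underline s$ have degree at most $n-2$ in $\underline t$, so $\deg f\le n+2k-4=3k-6$. At $d=3k-6$, the inequality of Theorem \ref{CUBE}$(b)$ would require two exceptional points.
\end{example}

\section{Applications to Codes and Coverings}\label{sec:appl}

\subsection{Multiplicity Codes}
The \textbf{multiplicity code} of order $k$ and degree $d$ on $\F_q^n$ \cite{KSY} has one coordinate for each $x\in\F_q^n$. A polynomial $f$ of degree at most $d$ gives the word whose symbol at $x$ lists the Taylor coefficients of $f$ at $x$ of order less than $k$. The weight of this word is $\#\U^k_{\F_q^n}(f)$. The usual estimate $(1-d/kq)q^n$ for the minimum distance is vacuous once $d\ge kq$.

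\begin{cor}
Let $d\ge(qk)^4$, and let $\gamma$ be the largest base $q$ digit sum of any of $0,\dots,k-1$. Write $d-q(k-1)+\gamma=b(q-1)+r$ with $0\le r<q-1$. The multiplicity code of order $k$ and degree $d$ on $\F_q^n$ has minimum distance $(q-r)q^{n-b-1}$ if $b<n$, and $1$ otherwise.
\end{cor}
\begin{proof}
Combine Theorem \ref{MAF}$(c)$, Proposition \ref{defect}$(a)$, and the evaluation of $\mm_A$ in \cite[Lemma 2.1]{BCPS}.
\end{proof}

For $k=1$ this is the formula of Kasami, Lin and Peterson \cite{KLP} for generalized Reed--Muller codes.

\subsection{Partial Multiple Coverings by Hyperplanes}
\begin{cor}
Let $A\subset F^n$ with $2\le\alpha\le a_i\le a$ for all $i$. Take $d\ge\alpha(k-1)$ hyperplanes, repetitions allowed, and suppose that some point of $A$ is covered fewer than $k$ times.
\begin{enumerate}[$(a)$]
\item The total number of incidences missing from a $k$-fold cover of $A$ is at least $\mm_A(d-\alpha(k-1))$. This is sharp when $\alpha=\min_ia_i$.
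\item If $d\ge(ak)^4$, then at least $\mm_A(d-\alpha(k-1)+\gamma_k(A))$ points of $A$ are covered fewer than $k$ times.
\end{enumerate}
\end{cor}
\begin{proof}
The product of the defining linear polynomials has multiplicity at $x$ equal to the number of hyperplanes through $x$. Apply Theorems \ref{WGAF}$(c)$ and \ref{MAF}. The extremal polynomial for Theorem \ref{WGAF}$(c)$ is a product of linear factors, and we may add hyperplanes or repeat one of these factors without increasing any deficiency.
\end{proof}

The polynomials of \S\ref{sec:sharp} need not split into linear factors, so we make no claim that $(b)$ is sharp for hyperplanes.

Two questions about Theorem \ref{MAF} remain open. We do not know the exact minimum when $A=S^n$ falls under none of its four cases. Nor do we know whether, as Theorem \ref{CUBE} suggests, the threshold $(ak)^4$ can always be replaced by one that is linear in $k$.

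\end{document}
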